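\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}

\title[Twisted torus links via the semigroup]{Alexander polynomials and Floer homology of twisted torus links via the semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14, 57K18}
\keywords{Alexander polynomial, twisted torus knot, knot Floer homology, fibered knot, L-space knot}

\begin{document}

\begin{abstract}
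The twisted torus link $T(p,q;r,s)$ is the result of twisting $T(p,q)$ along an unknot $C$ around $r$ strands. For every $r\le p+q$ we show that $T(p,q)\cup C$ is an L-space link, and we express its multivariable Alexander polynomial, without denominators, in terms of a numerical semigroup. This determines the Newton polytope of every twisted torus link. For knots we lift the formula to the full knot Floer complex. We deduce the genus of every twisted torus knot, prove the conjecture of Adnan and Park that such a knot is fibered exactly when its Alexander polynomial is monic, and give a necessary and sufficient condition for it, or its mirror, to be an L-space knot.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ and $q$ are positive integers, $1\le r\le p+q$, and $s\in\mathbb Z$. View the Heegaard torus $T\subset S^3$ as a square with opposite sides identified, the sides being meridians of the two solid tori. Drawn with straight lines that miss the corner, the positive torus link $T(p,q)$ crosses the open square in $p+q$ parallel segments. Let $\alpha$ be a straight arc in the open square that crosses $r$ of them and has its endpoints off the link. Let $C$ be the boundary of a thin disc $\alpha\times[-\epsilon,\epsilon]$ transverse to $T$. Surgery of slope $-1/s$ on $C$ turns $T(p,q)$ into the \emph{twisted torus link} $T(p,q;r,s)$; the construction is due to Dean~\cite{Dean}. For $r\le p$ one may take $\alpha$ parallel to a side, and the link is the closure of $(\sigma_1\cdots\sigma_{p-1})^q(\sigma_1\cdots\sigma_{r-1})^{rs}$.

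For knots, the Alexander polynomial was found by Morton~\cite{Morton} when $r=2$, and by Adnan and Park for $r<p$ in~\cite{AP1} and for $r\le p+q$ in~\cite{AP3}. Bryant~\cite{Bryant} computed $\Delta_{T(p,q)\cup C}$ for $r<p$ and any $\gcd(p,q)$, and obtained the polynomials of twisted torus links by filling $C$. He asked for their Newton polytopes, which are obscured by terms of both signs in his formula.

These formulas bound the genus from below, and they obstruct fiberedness and L-space surgeries~\cite{AP2,AP3,Bryant}. Less is known in the other direction. The knots with $s\ge0$ are positive braid closures and hence fibered, and Doleshal~\cite{Doleshal} found fibered families with $s<0$. Adnan and Park conjectured that a twisted torus knot is fibered whenever its Alexander polynomial is monic~\cite[Conjecture~1.6]{AP2}, and in particular whenever $\max(p,q)<r<p+q$~\cite[Conjecture~1.4]{AP3}. Vafaee~\cite{Vafaee} classified the L-space knots with $q\equiv\pm1\pmod p$, $r<p$ and $s>0$, and Motegi~\cite{Motegi} gave further families.

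We follow Bryant in treating $T(p,q)\cup C$ first. In place of Fox calculus we use a geometric observation: reducible surgery on the torus knot turns $C$ into a connected sum of simple knots in lens spaces. This determines the Alexander polynomial. It also shows that the link is an L-space link, so that a surgery formula of Chen, Zemke and Zhou~\cite{CZZ1,CZZ2} applies.

\subsection*{Notation}
We write $\doteq$ for equality up to a unit, and $[P]$ for $1$ or $0$ according as $P$ is true or false. Put
\[
g=\gcd(p,q),\quad p'=p/g,\quad q'=q/g,\quad e=p'q',\quad c=(p'-1)(q'-1).
\]
Let $\Gamma=\{ap'+bq':a,b\ge0\}$, and define the \emph{counting functions}
\[
h(n)=\#\{\gamma\in\Gamma:\gamma<n\},\qquad R_k(n)=\#\{\gamma\in\Gamma:n-k<\gamma\le n\}.
\]
Set $D_0=0$, and for $k\ge1$ define the polynomial
\[
D_k(u,v)=\sum_{n}\bigl([n\in\Gamma]-[n-k\in\Gamma]\bigr)\,u^nv^{R_{k-1}(n-1)}.
\]
Write $r=\lambda g+\rho$ with $0\le\rho<g$. Number the components $L_0,\dots,L_{g-1}$ of $T(p,q)$ in their cyclic order on $T$, so that the $j$-th crossing point on $\alpha$ lies on $L_{(j-1)\bmod g}$. Orient $C$ so that $\lk(L_i,C)=\lambda+[i<\rho]$. Give $L_i$ the variable $u_i$ and $C$ the variable $v$, and put
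\[
U=u_0\cdots u_{g-1},\qquad V=u_0\cdots u_{\rho-1}\,U^\lambda,\qquad \widetilde R(n)=R_\lambda(n)+R_\lambda(n-e).
\]
Let $\Omega$ consist of the least element of $\Gamma$ in each residue class modulo $e$.

When $g=1$ we write $K_s=T(p,q;r,s)$, $R=R_r$ and $d=\frac12\bigl(c+sr(r-1)\bigr)$. For $s\ne0$ put $\eta=[s<0]$, and define functions of $b\in\mathbb Z$ by
\begin{gather*}
\delta(b)=\bigl\lfloor (b-\tfrac12)/s\bigr\rfloor,\qquad Q(0)=0,\qquad Q(b)-Q(b-1)=\delta(b),\\
w_n(b)=h(n+rb)+Q(b).
\end{gather*}

\subsection*{Main results}
The first theorem extends the main theorem of~\cite{Bryant} from $r<p$ to $r\le p+q$. It has no denominators, and no terms cancel in its sums.

\begin{theorem}\label{thm:A}
The link $T(p,q)\cup C$ is an L-space link. If $\rho=0$, then
\[
\Delta_{T(p,q)\cup C}\doteq(1-U^ev^\lambda)^{g-1}D_\lambda(U,v).
\]
In particular $\Delta_{T(p,q)\cup C}(u,v)\doteq D_r(u,v)$ when $g=1$. If $\rho>0$, then
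\[
\Delta_{T(p,q)\cup C}\doteq(1-U^ev^{\lambda+1})^{\rho-1}(1-U^ev^{\lambda})^{g-\rho-1}\sum_{n\in\Omega}U^n\bigl(v^{\widetilde R(n-1)}-Vv^{\widetilde R(n+\lambda)}\bigr).
\]
\end{theorem}

Filling $C$ answers Bryant's question on Newton polytopes.

\begin{theorem}\label{thm:links}
Let $\Delta=\Delta_{T(p,q;r,s)}$.
\begin{enumerate}
\item[(a)] If $g=1$, then $\Delta(t)\doteq\dfrac{1-t}{1-t^r}\,D_r(t,t^{rs})$.
\item[(b)] If $g\ge2$ and $\rho=0$, then $\Delta\doteq(1-U^{e+s\lambda^2})^{g-1}\Delta_{T(p',q';\lambda,s)}(U)/(1-U)$.
\item[(c)] If $\rho>0$, put $a_n=s\widetilde R(n-1)$ and $b_n=1+s\widetilde R(n+\lambda)$. Then
\[
\Delta\doteq(1-U^eV^{s(\lambda+1)})^{\rho-1}(1-U^eV^{s\lambda})^{g-\rho-1}\sum_{n\in\Omega}U^n\,\frac{V^{a_n}-V^{b_n}}{1-V}.
\]
In the plane of exponents of $U$ and $V$, the Newton polytope is the Minkowski sum of the segments from $0$ to $(\rho-1)(e,s\lambda+s)$ and to $(g-\rho-1)(e,s\lambda)$, and the convex hull of the points $(n,\min(a_n,b_n))$ and $(n,\max(a_n,b_n)-1)$ with $n\in\Omega$ and $a_n\ne b_n$.
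\end{enumerate}
\end{theorem}

In case (b) the polytope is empty if $e+s\lambda^2=0$. Otherwise it is a segment, whose length follows from Theorem~\ref{thm:genus}.

For the rest of the introduction let $g=1$. Formula (a) is the Euler characteristic of an explicit model for the knot Floer complex over $\F[W,Z]$, where $\F=\mathbb Z/2$. Let $J\subset\F[W,Z]$ be the ideal spanned by the monomials $W^aZ^{a'}$ with $a\ge h(c/2+a-a')$, and put
\[
J_b=W^{Q(b)}Z^{Q(b+rs)}J\ \subset\ \F[W^{\pm1},Z^{\pm1}].
\]
For a large integer $N$, let $I=[-N,N]$ if $s>0$ and $I=(-N,N)$ if $s<0$. The \emph{vertices} of $I$ are the integers in it, and its \emph{edges} are the intervals $(b-1,b)$ with $-N<b\le N$.

\begin{theorem}\label{thm:CFK}
For $s\ne0$, the complex $\CFK(K_s)$ is quasi-isomorphic over $\F[W,Z]$ to
\[
\cM=\Bigl(\ \bigoplus_{\text{edges }(b-1,b)}J_{b-1}\cap J_b\ \longrightarrow\bigoplus_{\text{vertices }b}J_b\ \Bigr).
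\]
The map is the sum of the inclusions. On a cell of dimension $i$, the monomial $W^aZ^{a'}$ has bigrading $(i-\eta-2a,\ i-\eta-2a')$.
\end{theorem}

The homology can be listed directly. Fix $n$, and give each integer $b$ the \emph{weight} $w_n(b)$ and the \emph{sign} $[n+rb\in\Gamma]-[n+rb-1\in\Gamma]$. A \emph{run} is a maximal set of consecutive integers with the same weight and the same nonzero sign. Its \emph{neighbors} are the two adjacent integers. A \emph{switch} is a pair $\{b-1,b\}$ with equal weights and both signs zero, such that exactly one of $n+r(b-1)$ and $n+rb$ lies in $\Gamma$.

\begin{theorem}\label{thm:HFK}
For $s\neq0$, the group $\HFK(K_s,d-n)$ has a basis indexed by the following objects, where $k$ denotes the weight of the object.
\begin{center}
\begin{tabular}{ll}
object & Maslov grading\\ \hline
positive run, both neighbors of weight $>k$ & $-2k-\eta$\\
positive run, both neighbors of weight $\le k$ & $1-2k-\eta$\\
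switch & $1-2k-\eta$\\
negative run, both neighbors of weight $\ge k$ & $1-2k-\eta$\\
negative run, both neighbors of weight $<k$ & $2-2k-\eta$
\end{tabular}
\end{center}
\end{theorem}

The next two statements prove both fiberedness conjectures of Adnan and Park, and the converse of Bryant's non-fiberedness criterion. For $0\le m<r$ let $f_m=\min\{n:R(n)>m\}$.

\begin{theorem}\label{thm:genus}
For every $s$, the Seifert genus of $K_s$ is half the span of $\Delta_{K_s}$, and equals
\[
\frac{(p-1)(q-1)+sr(r-1)}2-\min_{0\le m<r}\,(f_m+rsm).
\]
The knot $K_s$ is fibered if and only if $\Delta_{K_s}$ is monic. This happens if and only if the minimum is attained by a single $m$.
\end{theorem}

\begin{corollary}\label{cor:fiber}
For fixed $p,q,r$, at most $r-1$ values of $s$ give a non-fibered knot. If $r\ge q$ and $r|s|>p$, then $K_s$ is fibered. In particular $K_s$ is fibered for all $s$ when $r>\max(p,q)$.
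\end{corollary}

An \emph{L-space knot} is a knot with a positive L-space surgery. Put $E(x)=x+rsR(x)$.

\begin{theorem}\label{thm:lspace}
Let $x<y$ range over pairs of integers congruent modulo $r$.
\begin{enumerate}
\item[(a)] $K_s$ is an L-space knot if and only if $E(y)\ge E(x)-r|s|$ for all such pairs.
\item[(b)] For $s<0$, the mirror of $K_s$ is an L-space knot if and only if $E(y)\le E(x)+r|s|$ for all such pairs with $0\le x<y\le c+r-2$.
\item[(c)] For $s\ge0$, the mirror of $K_s$ is an L-space knot only if $K_s$ is trivial.
\end{enumerate}
\end{theorem}

Condition (a) is a finite check, since $R(x)=0$ for $x<0$ and $R(x)=r$ for $x\ge c+r-1$.

\subsection*{Outline}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:surgery} contains the geometric observation, and Section~\ref{sec:aug} completes the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:links} follows in Section~\ref{sec:links}. Theorems~\ref{thm:CFK} and~\ref{thm:HFK} are proved in Section~\ref{sec:CFK}, and the applications in Section~\ref{sec:apps}. Section~\ref{sec:questions} records two problems left open.

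\section{Background}\label{sec:prelim}

\subsection{Alexander polynomials}
The semigroup $\Gamma$ omits exactly $c/2$ nonnegative integers, and the largest integer outside it is $c-1$. Hence
\begin{equation}\label{eq:h}
h(y)\ge\max(0,\,y-c/2),\quad\text{with equality exactly when $y\le0$ or $y\ge c$.}
\end{equation}
Also $\Delta_{T(p',q')}(t)\doteq(1-t)\sum_{n\in\Gamma}t^n$, a polynomial of degree $c$.

For a link $L$ with at least two components, let $\hat\Delta_L$ be the Conway potential function evaluated at the square roots of the variables. It represents $\Delta_L$, and its exponents are symmetric about the origin. We use four facts.
\begin{enumerate}
\item[(A1)] \cite{Torres,Hartley} If $L=L'\cup\ell$ has at least three components, then setting the variable of $\ell$ to $1$ turns $\hat\Delta_L$ into $(z^{1/2}-z^{-1/2})\hat\Delta_{L'}$, where $z=\prod_i t_i^{\lk(L'_i,\ell)}$. If $L=K\cup\ell$ has two components and linking number $k$, then $\Delta_L(u,1)\doteq\frac{1-u^k}{1-u}\Delta_K(u)$ and $\hat\Delta_L(1,1)=k$.
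\item[(A2)] \cite{Turaev86} Replace a component of $L$ by $k$ parallel copies of a longitude $\ell$. The new polynomial is $(1-z)^{k-1}\Delta_L$, where $z$ is the homology class of $\ell$ in the exterior of $L$, and the old variable is replaced throughout by the product of the $k$ new ones.
\item[(A3)] \cite{McMullen} Suppose $\phi\in H^1(S^3\setminus L)$ is dual to a connected surface $S$ with $\chi(S)\le0$. Then the values of $\phi$ on the exponents of $\Delta_L$ differ by at most $-\chi(S)$.
\item[(A4)] \cite[Remark~3.3]{SW} Substituting $v=V^s$ in $\Delta_{T(p,q)\cup C}$ gives, up to a unit, $(1-V)\Delta_{T(p,q;r,s)}$ if $g\ge2$, and $\frac{1-V}{1-U}\Delta_{T(p,q;r,s)}$ if $g=1$.
\end{enumerate}

\subsection{Floer simple knots and L-space links}
A knot $C$ in a rational homology sphere $Y$ is \emph{Floer simple} if $\dim\HFK(Y,C)=|H_1(Y)|$, the least possible value. Each spin$^c$ structure on $Y$ then carries one generator, and all the generators have the same parity. Moreover $Y$ and all sufficiently large integral surgeries on $C$ are L-spaces~\cite[\S4]{OSrat}, \cite{RR}.

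For any knot $C\subset Y$ with exterior $X$ and meridian $v$,
\begin{equation}\label{eq:chi}
\chi\bigl(\HFK(Y,C)\bigr)\doteq(1-v)\,\tau(X),
\end{equation}
where $\tau$ is the Turaev torsion~\cite[\S2]{RR}. Suppose $X$ is obtained from the exterior of a two-component link $L$ by one filling, whose core $u$ has infinite order in $H_1(X)$. Then $(1-u)\tau(X)$ is the image of $\Delta_L$, up to a unit~\cite[Ch.~VII]{Turaev02}.

A link is an \emph{L-space link} if all its sufficiently large integral surgeries are L-spaces. Call a framed link \emph{good} if its linking matrix is positive definite and surgery on it is an L-space. The surgery exact triangle gives the following~\cite[Proposition~2.1]{OSlens}.
\begin{enumerate}
\item[(T)] If $L$ and $L\setminus K$ are good, then $L$ stays good when the framing of the component $K$ is raised by one.
\end{enumerate}
By induction, a link is an L-space link as soon as one framing makes all its sublinks good~\cite[\S2]{Liu}.

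\subsection{The knot Floer complex}
We use the conventions of~\cite[\S2]{CZZ2}. For $K\subset S^3$, the complex $\cC=\CFK(K)$ is free and finitely generated over $\F[W,Z]$. It has a bigrading $(\gr_w,\gr_z)$ in which $W$ and $Z$ have degrees $(-2,0)$ and $(0,-2)$. The Maslov grading is $\gr_w$, and the Alexander grading is $(\gr_w-\gr_z)/2$.
\begin{enumerate}
\item[(F1)] $\HFK(K)=H_*(\cC/(W,Z))$ has Euler characteristic $\Delta_K$. Its top Alexander grading is the genus~\cite{OSgenus}. The top group has dimension one exactly when $K$ is fibered~\cite{Ghiggini,Ni,Juhasz}.
\item[(F2)] $H_*(Z^{-1}\cC)\cong\F[W,Z^{\pm1}]$ is generated in $\gr_w=0$, and $H_*(W^{-1}\cC)\cong\F[W^{\pm1},Z]$ is generated in $\gr_z=0$.
\item[(F3)] $K$ is an L-space knot if and only if $H_*(\cC)$ has no $WZ$-torsion. Its mirror is one if and only if the subcomplex $Z^{-1}\cC+W^{-1}\cC$ of $(WZ)^{-1}\cC$ has no $WZ$-torsion in homology. Indeed these two complexes compute $HF^-$ of the large positive and large negative surgeries~\cite[\S4]{OSknots}.
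\end{enumerate}
A \emph{staircase} is a free resolution $F_1\to F_0$ of its homology, with $F_0$ in even and $F_1$ in odd grading. The complex of $T(p',q')$ is a staircase with homology $J$~\cite{OSlens}.

\subsection{Twisting an L-space link}\label{sec:twist}
Let $L=K\cup C$ be a two-component L-space link with $C$ unknotted and linking number $r$. In each Alexander grading $(j_1,j_2)\in(\mathbb Z+\frac r2)^2$, the homology of the link Floer complex has a basis with one element in each bigrading
\begin{equation}\label{eq:basis}
(\gr_w,\gr_z)=\bigl(-2a,\,-2(a+j_1+j_2)\bigr),\qquad a\ge H_L(j_1,j_2).
\end{equation}
This defines the $H$-function, which changes by at most $1$ when $j_1$ or $j_2$ changes by $1$. By~\cite{GN} (see also~\cite[\S2]{CZZ2}),
\begin{equation}\label{eq:GN}
H_L(j_1,j_2)=H_K(j_1-\tfrac r2)+H_C(j_2-\tfrac r2)-\sum_{i_1>j_1,\ i_2>j_2}\chi_{i_1,i_2},
\end{equation}
where $\sum\chi_{i_1,i_2}u^{i_1}v^{i_2}=\pm(uv)^{1/2}\hat\Delta_L$. Here $H_C(j)=\max(0,-j)$, and $H_K(j)=h(c/2-j)$ when $K=T(p',q')$.

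Let $B=\CFK(K)$. Let $A_{j_2}$ be the summand of the link complex with second Alexander grading $j_2$, viewed over the variables $W,Z$ of $K$. Up to homotopy equivalence, $B$ and the $A_{j_2}$ are staircases~\cite{CZZ1}. Setting either variable of $C$ equal to $1$ gives $\F[W,Z]$-linear chain maps $\phi^\pm\colon A_{j_2}\to B$, both injective on homology. The map $\phi^+$ preserves $\gr_w$ and sends $j_1$ to $j_1-\frac r2$. The map $\phi^-$ preserves $\gr_z$ and sends $j_1$ to $j_1+\frac r2$.

\begin{proposition}[{Chen--Zemke--Zhou~\cite{CZZ1}, \cite[Lemma~5.7]{CZZ2}}]\label{prop:cone}
Let $s\ne0$. Place a copy of $B$ on each vertex of $I$. Place a copy of $A_{r/2+\delta(b)}$ on each edge $(b-1,b)$, and map it by $\phi^+$ to the vertex $b$ and by $\phi^-$ to the vertex $b-1$, when these lie in $I$. Shift the summands so that the maps are homogeneous. Up to an overall shift of the bigrading, the mapping cone is homotopy equivalent to the knot Floer complex of the image of $K$ under $-1/s$ surgery on $C$.
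\end{proposition}

This is the rational surgery formula of~\cite{OSrat} with $K$ carried along; it rests on~\cite{MO,Zemke}. Each $A_{j_2}$ occurs $|s|$ times in a row. The choice of large $N$ is immaterial, because $\phi^+$ is an equivalence for $j_2\gg0$ and $\phi^-$ is one for $j_2\ll0$.

\section{A surgery on the augmented link}\label{sec:surgery}

The next lemma combines Moser's reducible surgery~\cite{Moser} with the genus one diagrams of simple knots in lens spaces~\cite{Hedden,Rasmussen}. It is here that $\alpha$ must lie in the open square.

\begin{lemma}\label{lem:simple}
Let $K$ be a component of $T(p,q)$ and let $Y=S^3_e(K)$. Then $C$ is Floer simple in $Y$. Further $(e+1)$-surgeries on any of the other components do not change the pair $(Y,C)$.
\end{lemma}

\begin{proof}
The torus $T$ induces the framing $e$ on $K$. In $Y$, the annulus $T\setminus N(K)$ is therefore capped off by two discs to a sphere $S$. This sphere splits $Y$ into two pieces, each a Heegaard solid torus with a $2$-handle attached along $K$. It meets $C$ only in the endpoints $z,w$ of $\alpha$. Hence $(Y,C)=(Y_1,C_1)\#(Y_2,C_2)$, where $(Y_i,C_i)$ is the $i$-th piece capped off by a ball containing a trivial arc.

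The $2$-handle and the ball form a solid torus with meridian $K$, and the trivial arc misses its meridian disc. In the $i$-th Heegaard solid torus, $C$ is a pushed-in copy of $\alpha$. It misses the meridian disc bounded by a side $m_i$ of the square. So $(T,m_i,K,z,w)$ is a doubly pointed Heegaard diagram for $C_i$. The two diagrams have $p'$ and $q'$ generators. The K\"unneth formula~\cite[\S5]{OSrat} gives $\dim\HFK(Y,C)\le p'q'=|H_1(Y)|$, so $C$ is Floer simple.

The other components lie on $S$, which gives them the framing $e$. Push them to distinct levels of a collar of $S$ in which $C$ is a product. Each then bounds a disc in its level that meets $C$ at most once. An $(e+1)$-surgery is a full twist along this disc, which preserves $(Y,C)$.
\end{proof}

\begin{proposition}\label{prop:Llink}
$T(p,q)\cup C$ is an L-space link.
\end{proposition}

\begin{proof}
Frame each $L_i$ by $e+1$ and $C$ by a large integer $M$. The linking form of $T(p,q)$ is $e(\sum x_i)^2+\sum x_i^2$. It is positive definite, and remains so if one framing is lowered to $e$. For large $M$ the same holds with $C$ included.

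We show that each sublink $L'$ is good, by induction on the number of $L_i$ it contains. If there are none, the surgery is $S^3$ or a lens space. Otherwise choose one, $K$, and lower its framing to $e$. By Lemma~\ref{lem:simple}, the surgery is now $Y$ or a large surgery on $C\subset Y$, so it is an L-space. Since $L'\setminus K$ is good by induction, (T) shows that $L'$ is good.
\end{proof}

\section{The polynomial of the augmented link}\label{sec:aug}

Write $\langle k\rangle=1+v+\dots+v^{k-1}$. For $k\geq1$ we have $R_k(n)=R_{k-1}(n-1)+[n\in\Gamma]$ and $R_k(n-1)=R_{k-1}(n-1)+[n-k\in\Gamma]$. Therefore
\begin{equation}\label{eq:D}
D_k(u,v)=\sum_nu^n\bigl(\langle R_k(n)\rangle-\langle R_k(n-1)\rangle\bigr)=(1-u)\sum_{n\ge0}u^n\langle R_k(n)\rangle.
\end{equation}

\subsection{One component}
That Floer simplicity constrains the torsion is an idea taken from Rasmussen and Rasmussen~\cite{RR}.

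\begin{proposition}\label{prop:knot}
If $g=1$, then
\begin{equation}\label{eq:center}
\hat\Delta_{T(p,q)\cup C}(u,v)=u^{-(c+r-1)/2}\,v^{-(r-1)/2}\,D_r(u,v).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_{T(p,q)\cup C}$. The disc bounded by $C$ is punctured $r$ times. By (A3) we may assume that the exponents of $v$ in $\Delta$ lie in $[0,r-1]$.

The exterior of $C$ in $Y=S^3_e(T(p,q))$ has first homology $G=\mathbb Z^2/(u^ev^r)$, written multiplicatively. The core of the filling is homologous to $u^{\pm1}$, and both $u$ and $v$ have infinite order. By~\eqref{eq:chi} and the filling formula after it,
\[
(1-v)\Delta\doteq(1-u)\,\chi\bigl(\HFK(Y,C)\bigr)\quad\text{in }\mathbb Z[G].
\]
By Lemma~\ref{lem:simple}, the Euler characteristic has one term in each coset of the subgroup generated by $v$, and all the terms have the same sign. So it equals $\pm\sum_{n\bmod e}u^nv^{\kappa(n)}$ for a function $\kappa\colon\mathbb Z\to\mathbb Z$ with $\kappa(n+e)=\kappa(n)+r$.

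Absorb the unit into $\kappa$ and the sign of $\Delta$, and cancel the non-zero-divisor $1-v$. Then for all $n$ and $m$, the coefficient of $u^nv^m\in G$ in the image of $\Delta$ is
\[
[m<\kappa(n)]-[m<\kappa(n-1)].
\]
Each element of $G$ has a unique representative $u^nv^m$ with $0\le m<r$. Hence, as Laurent polynomials,
\[
\Delta=\sum_nu^n\bigl(\langle\bar\kappa(n)\rangle-\langle\bar\kappa(n-1)\rangle\bigr),\qquad\bar\kappa=\min(r,\max(0,\kappa)).
\]
Now set $v=1$. By (A1),
\[
\sum_n\bigl(\bar\kappa(n)-\bar\kappa(n-1)\bigr)u^n\doteq(1-u^r)\sum_{n\in\Gamma}u^n=\sum_n\bigl(R(n)-R(n-1)\bigr)u^n.
\]
Both $\bar\kappa$ and $R$ equal $0$ for $n\ll0$ and $r$ for $n\gg0$. So the unit has positive sign and $\bar\kappa$ is a translate of $R$. By~\eqref{eq:D}, $\Delta\doteq D_r$.

Finally, $D_r(u,1)$ has extreme exponents $0$ and $c+r-1$, and $D_r(1,v)=\langle r\rangle$. These locate the center of symmetry, and $D_r(1,1)=r$ fixes the sign.
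\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\begin{proof}
The first assertion is Proposition~\ref{prop:Llink}. The link $T(p,q)$ cuts $T$ into $g$ annuli. The one between $L_{i-1}$ and $L_i$ is disjoint from $C$ unless $i\equiv0$ or $i\equiv\rho\pmod g$. If $\rho=0$, all the components are thus parallel in the complement of $C$, along a longitude of class $U^ev^\lambda$. The formula then follows from (A2) and Proposition~\ref{prop:knot}.

Let $\rho>0$ and put $\mu=U^ev^\lambda$. The components form two parallel families, of sizes $\rho$ and $g-\rho$, with longitudes of classes $\mu v$ and $\mu$. By (A2) it suffices to treat $g=2$ and $\rho=1$. Put $x=u_0$, so that $u_1=U/x$ and $V=xU^\lambda$. Regard $\hat\Delta=\hat\Delta_{T(p,q)\cup C}$ as a function of $x,U,v$.

We first show that $\hat\Delta$ is determined by two specializations. Apply (A1), and then~\eqref{eq:center} to $L_1\cup C$ and $L_0\cup C$; the former is split if $\lambda=0$. With $\omega=-U^{-(e+c+\lambda-1)/2}v^{-\lambda}$, this gives
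\[
x^{1/2}\hat\Delta\,\big|_{x=1}=\omega(1-\mu v)D_\lambda(U,v),\qquad
x^{1/2}\hat\Delta\,\big|_{x=U}=\omega(1-\mu)D_{\lambda+1}(U,v).
\]
Each of the two annuli is punctured once by $C$. It gives a pair of pants dual to the class with values $1,-1,0$ on $u_0,u_1,v$. By (A3) and symmetry, the exponents of $x$ in $\hat\Delta$ are either all $0$ or all $\pm\frac12$. In the first case the two values of $\hat\Delta$ above would agree. At $v=1$ this contradicts $D_k(1,1)=k$. So $x^{1/2}\hat\Delta$ is linear in $x$, and interpolation gives $x^{1/2}\hat\Delta=\omega(P_0-xP_1)$, where
\[
P_0=\frac{(1-\mu)D_{\lambda+1}-U(1-\mu v)D_\lambda}{1-U},\qquad
P_1=\frac{(1-\mu)D_{\lambda+1}-(1-\mu v)D_\lambda}{1-U}.
\]

It remains to simplify. For $\varepsilon\in\{0,1\}$ we have
\[
(1-\mu)\langle k+\varepsilon\rangle-(1-\mu v)\langle k\rangle=\mu^{1-\varepsilon}v^k-\mu.
\]
Also $R_{\lambda+1}(n)=R_\lambda(n-1)+[n\in\Gamma]=R_\lambda(n)+[n-\lambda\in\Gamma]$. So~\eqref{eq:D} gives
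\[
P_0=\sum_{n\ge0}U^n\bigl(\mu^{[n\notin\Gamma]}v^{R_\lambda(n-1)}-\mu\bigr),\qquad
P_1=\sum_{n\ge0}U^n\bigl(\mu^{[n-\lambda\notin\Gamma]}v^{R_\lambda(n)}-\mu\bigr).
\]
Since $\lambda+1\le p'+q'$, we have $e-\lambda\ge c$. For $n\ge e$, the positive term in either sum is therefore $U^nv^\lambda=U^{n-e}\mu$. These terms cancel all the negative ones, leaving
\[
P_0=\sum_{0\le n<e}U^n\mu^{[n\notin\Gamma]}v^{R_\lambda(n-1)},\qquad
P_1=U^\lambda\sum_{-\lambda\le n<e-\lambda}U^n\mu^{[n\notin\Gamma]}v^{R_\lambda(n+\lambda)}.
\]
The map $n\mapsto n+e\,[n\notin\Gamma]$ carries each range of summation bijectively onto $\Omega$. For $-1\le y<e$ we have $\widetilde R(y)=R_\lambda(y)$ and $\widetilde R(y+e)=\lambda+R_\lambda(y)$. Hence
\[
P_0=\sum_{n\in\Omega}U^nv^{\widetilde R(n-1)},\qquad xP_1=V\sum_{n\in\Omega}U^nv^{\widetilde R(n+\lambda)}.\qedhere
\]
\end{proof}

\section{The polynomials of the twisted links}\label{sec:links}

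\begin{proof}[Proof of Theorem~\ref{thm:links}]
As in~\cite{Bryant}, we apply (A4) to the augmented link. With Theorem~\ref{thm:A} this gives (a) and the formula in (c). If $\rho=0$, then $V=U^\lambda$, and (b) follows by comparing with (a) for $T(p',q';\lambda,s)$.

If $\rho>0$, then $U$ and $V$ are multiplicatively independent, so terms with different $n$ cannot cancel. The coefficient of $U^n$ in the sum is $\pm\sum V^i$, taken over $\min(a_n,b_n)\le i<\max(a_n,b_n)$. Newton polytopes add under multiplication, which finishes the proof.
\end{proof}

\section{The knot Floer complex}\label{sec:CFK}

In this section $g=1$, $s\neq0$ and $L=T(p,q)\cup C$.

\subsection{The $H$-function}
\begin{lemma}\label{lem:H}
If $j_1=\frac{c+r}2-n$ and $j_2=\frac r2-m$, then
\[
H_L(j_1,j_2)=\max\bigl(h(n),\ h(n-r)+m\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:center} and symmetry, $\chi_{j_1,j_2}$ is the coefficient of $u^nv^m$ in $D_r$, up to a global sign. Put $m^+=\max(0,m)$. By~\eqref{eq:D}, the coefficients of $u^{n'}v^{m'}$ with $n'<n$ and $m'<m$ add up to $\min(m^+,R(n-1))$. So~\eqref{eq:GN} reads
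\[
H_L=h(n)+m^+\pm\min\bigl(m^+,R(n-1)\bigr).
\]
With the plus sign, the values at $(n,m)=(1,0)$ and $(1,1)$ would differ by $2$. So the sign is minus, and $R(n-1)=h(n)-h(n-r)$ gives the claim.
\end{proof}

\subsection{Sublevel sets}\label{sec:sub}
We describe $\cM$ by sublevel sets, in the manner of N\'emethi's graded roots~\cite{Nemethi}. The function $Q$ vanishes between $0$ and $s$. It is convex with minimum $0$ if $s>0$, and concave with maximum $0$ if $s<0$. From $\delta(b+s)=\delta(b)+1$ we get $Q(b+s)=Q(b)+b$, and so
\[
Q(b+rs)=Q(b)+rb+\tfrac12sr(r-1).
\]
The monomials of Alexander grading $d-n$ are the $W^kZ^{k+d-n}$. By the last identity, such a monomial lies in $J_b$ exactly when $k\ge w_n(b)$. For $Z^{-1}J_b$ and $W^{-1}J_b$ the same holds with $w_n$ replaced, respectively, by
\[
w'(b)=Q(b),\qquad w''_n(b)=Q(b)+n+rb-c/2.
\]

Give each edge the larger of the weights of its two ends. For fixed $n$, let $X_k$, $X'_k$ and $X''_k$ be the unions of the cells of $I$ on which $w_n$, $w'$ and $w''_n$ are at most $k$. These are closed subsets of $I$, and $X_k\subset X'_k\cap X''_k$ by~\eqref{eq:h}. In Alexander grading $d-n$,
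\[
\cM=\bigoplus_kC_*(X_k),\qquad Z^{-1}\cM=\bigoplus_kC_*(X'_k),\qquad W^{-1}\cM=\bigoplus_kC_*(X''_k),
\]
and $WZ$ acts by the inclusions from $k$ to $k+1$. Here $C_*$ is the complex spanned by the cells, so homology is Borel--Moore homology. A compact interval or a point contributes $\F$ to $H_0$, an open interval contributes $\F$ to $H_1$, and a half-open interval contributes nothing.

The \emph{increment} of $w_n$ at $b$ is
\begin{equation}\label{eq:inc}
w_n(b)-w_n(b-1)=R(n+rb-1)+\delta(b).
\end{equation}
The increments of $w'$ and $w''_n$ are $\delta(b)$ and $r+\delta(b)$. For $|b|>r|s|$, all three are nonzero and have the sign of $sb$. We take $N\ge r|s|+2$. For $s<0$, each end edge of $I$ then has the weight of its inner end. Concavity of $w'$ and $w''_n$ shows that $X'_k$ and $X''_k$ have no compact component. Thus
\begin{equation}\label{eq:H0}
H_0(X'_k)=H_0(X''_k)=0\qquad\text{if }s<0.
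\end{equation}

\subsection{Proofs of Theorems~\ref{thm:CFK} and~\ref{thm:HFK}}
\begin{proof}[Proof of Theorem~\ref{thm:CFK}]
Proposition~\ref{prop:cone} applies, by Proposition~\ref{prop:Llink}. The maps $\phi^\pm$ between the staircases preserve parity, so they commute with the projections of the staircases onto their homology. We may therefore replace each staircase by its homology without changing the quasi-isomorphism type of the cone. Each vertex now carries $J$.

Consider the edge $(b-1,b)$. In the notation of Lemma~\ref{lem:H} it has $m=-\delta(b)$. Let $\xi$ be the basis element~\eqref{eq:basis}, and put $a'=a+j_1-\frac r2$, so that $n=c/2+a-a'$. Injectivity and the gradings force
\[
\phi^+(\xi)=W^aZ^{a'},\qquad \phi^-(\xi)=W^{a-m}Z^{a'+r-m}.
\]
The first monomial lies in $J$ exactly when $a\ge h(n)$, and the second exactly when $a\ge h(n-r)+m$. By Lemma~\ref{lem:H}, the element $\xi$ exists precisely when both lie in $J$.

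Identify the copy of $J$ at each vertex $b$ with $J_b$ by multiplication. Since $\delta(b)=-m$ and $\delta(b+rs)=r-m$, the two images of $\xi$ become the same Laurent monomial. So the edge carries $J_{b-1}\cap J_b$, and both maps are inclusions.

It remains to fix the overall shift, using (F2). If $s>0$, then $X'_k$ is empty for $k<0$ and a compact interval for $k\ge0$. If $s<0$, then $X'_k$ is a union of at most two half-open intervals for $k<0$, and is all of $I$ for $k\ge0$. In both cases $H_*(Z^{-1}\cM)$ is generated at $k=0$ in dimension $\eta$, which gives the stated $\gr_w$. The same argument with $Q(b+rs)$ in place of $Q(b)$ gives $\gr_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HFK}]
Tensoring with the Koszul complex of $(W,Z)$ preserves quasi-isomorphisms, and on $\CFK(K_s)$ it computes $\HFK(K_s)$. We apply it to $\cM$.

The \emph{type} of a cell is the pair $(w_n-w_{n-1},\,w_{n+1}-w_n)\in\{0,1\}^2$. Consider the module on this cell and the monomial $\xi=W^kZ^{k+d-n}$. The corresponding part of the Koszul complex is
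\[
\F\cdot\xi/WZ\ \longrightarrow\ \F\cdot\xi/W\oplus\F\cdot\xi/Z\ \longrightarrow\ \F\cdot\xi,
\]
where monomials outside the module are omitted. It is zero for $k<w_n$ and acyclic for $k>w_n$. For $k=w_n$, the term $\xi/WZ$ is absent, $\xi/W$ is present when the first entry of the type is $1$, and $\xi/Z$ is present when the second entry is $0$. So the homology is $\F$ in degree $0$ for type $(0,1)$, is $\F$ in degree $1$ for type $(1,0)$, and vanishes otherwise.

If an edge and one of its ends have the same weight and type, their complexes coincide and the inclusion induces the identity. Otherwise it induces zero, by degree. Hence $\HFK(K_s,d-n)$ is the sum, over all $k$ and the two types, of the homology of the union of the cells with that weight and type. A class of dimension $i$ has Maslov grading $i-2k-\eta$ for type $(0,1)$, and one more for type $(1,0)$.

The vertex $b$ has type $([n+rb-1\in\Gamma],[n+rb\in\Gamma])$, so the two relevant types are the signs $+1$ and $-1$. An edge whose ends have different weights has the type of the heavier end. If the weights are equal, its type consists of the smaller first entry and the larger second entry. Consequently:
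\begin{itemize}
\item the edges within a run have the weight and type of the run;
\item the edge from a positive run to a neighbor has the weight $k$ and type of the run exactly when the neighbor has weight $\le k$;
\item for a negative run, the corresponding condition is weight $<k$;
\item every other edge of a relevant type joins vertices of equal weight and of types $(0,0)$ and $(1,1)$, so it is a switch and has type $(0,1)$.
\end{itemize}
The table lists the resulting compact and open intervals.
\end{proof}

\begin{example}
For $T(4,3;2,-2)$ we have $\Gamma=\{0,3,4,6,7,\dots\}$ and $d=1$. Take $n=0$. For $b=-1,\dots,4$ the weights are $0,0,0,0,-1,-1$ and the signs are $0,+,0,0,+,0$. The run $\{0\}$ and the switch $\{1,2\}$ contribute, and the run $\{3\}$ does not. So $\HFK(K_{-2},1)\cong\F^2$, in Maslov grading $0$. This agrees with $\Delta\doteq2t^2-3t+2$.
\end{example}

\section{Genus, fiberedness, and L-space knots}\label{sec:apps}

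We keep $g=1$. For $s=0$ the statements reduce to standard facts about torus knots, so assume $s\ne0$.

\subsection{Genus and fibered knots}
We show that the top knot Floer group lies in a single parity. Ozsv\'ath and Szab\'o used this device for knots with Seifert fibered surgeries~\cite{OSseifert}.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Theorem~\ref{thm:links}(a) and~\eqref{eq:D},
\[
\Delta_{K_s}(t)\doteq\frac{(1-t)^2}{1-t^r}\sum_{n\ge0}\ \sum_{0\le m<R(n)}t^{\,n+rsm}.
\]
By~\eqref{eq:center}, the right side is symmetric about the exponent $d$. Its lowest exponent is $\min_m(f_m+rsm)$, and the coefficient there is the number of minimizers. By (F1), it is now enough to show that $\HFK(K_s,g_3)$ lies in one parity, where $g_3$ is the genus. Its dimension is then the absolute value of the coefficient of $t^{g_3}$ in the symmetrized polynomial, which must be the leading coefficient.

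Take a model of $\cC=\CFK(K_s)$ whose differential vanishes modulo $(W,Z)$. In Alexander grading $g_3-1$, the quotient $Z^{-1}\cC/\cC$ is spanned by the elements $Z^{-1}\xi$, with $\xi$ a generator of Alexander grading $g_3$. Its homology is $\HFK(K_s,g_3)$. This quotient is quasi-isomorphic to the cone of $\cC\to Z^{-1}\cC$, so Theorem~\ref{thm:CFK} gives
\[
\HFK(K_s,g_3)\cong\bigoplus_kH_*(X'_k,X_k),\qquad n=d-g_3+1.
\]

If $s<0$, then $H_0(X'_k,X_k)=0$ by~\eqref{eq:H0}, and only $H_1$ remains.

If $s>0$, the minimum above is $f_0=0$, so $g_3\ge d$ and $n\le1$. Then $w_n=Q$ is nonincreasing on $b\le-1$, and by~\eqref{eq:inc} $w_n$ is nondecreasing on $b\ge0$. So $X_k$, like $X'_k$, is empty or compact and connected. Thus $H_1(X'_k,X_k)=0$, and only $H_0$ remains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fiber}]
The minimum is attained more than once exactly when the lower convex hull of the $r$ points $(m,f_m)$ has an edge of slope $-rs$. There are at most $r-1$ edges.

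Now let $r\ge q$. We claim that $R(n+p)>R(n)$ whenever $n\ge0$ and $R(n)<r$. The last inequality forces $n-r+1<c$, that is, $n+p-r<(p-1)q$. The interval $(n+p-r,\,n+p]$ has at least $q$ integers and ends at a positive one, so it contains some $iq$ with $0\le i\le p-1$. This element of $\Gamma$ is not in $\Gamma+p$. The interval also contains $R(n)$ elements of $\Gamma+p\subset\Gamma$, which proves the claim.

It follows that $f_{m+1}\le f_m+p$ for $0\le m\le r-2$. If $s<0$ and $r|s|>p$, then $f_m+rsm$ is strictly decreasing in $m$. If $s>0$ it is strictly increasing. In both cases the minimizer is unique.
\end{proof}

\subsection{L-space knots}
Say that $w_n$ \emph{rises} or \emph{falls} at $b$ if the increment~\eqref{eq:inc} is positive or negative.

\begin{lemma}\label{lem:pairs}
Let $y=x+r\ell$ with $\ell\ge1$, and put $\theta=(E(y)-E(x))/(rs)$. Consider the pairs $(n,b)$ with $n+rb-1=x$. There is one for which $w_n$ rises at $b$ and falls at $b+\ell$ if and only if $\theta<-1$. There is one for which $w_n$ falls at $b$ and rises at $b+\ell$ if and only if $\theta>1$.
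\end{lemma}

\begin{proof}
The integer $b$ can be chosen freely, and the two increments are $R(x)+\delta(b)$ and $R(y)+\delta(b+\ell)$. Since $\theta=R(y)-R(x)+\ell/s$, the second minus the first is $\lfloor\theta\rfloor$ or $\lceil\theta\rceil$. A rise followed by a fall makes this difference at most $-2$, which forces $\theta<-1$.

Conversely, the first increment equals $1$ for $|s|$ consecutive values of $b$. Over any $|s|$ consecutive values, $\delta(b+\ell)-\delta(b)$ has average $\ell/s$. So for one of them the difference is $\lfloor\theta\rfloor$, and if $\theta<-1$ the second increment is negative. The other statement follows in the same way, using $-1$ and $\lceil\theta\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lspace}]
(a) By (F3) and Section~\ref{sec:sub}, $K_s$ is an L-space knot exactly when $H_*(X_k)\to H_*(I)$ is injective for all $n$ and $k$. For $s>0$ this fails exactly when some $X_k$ is disconnected, that is, when some $w_n$ has a rise followed by a fall. For $s<0$ it fails exactly when some $X_k$ has a compact component, that is, when some $w_n$ has a fall followed by a rise. These patterns can only occur in $|b|\le r|s|$, so inside $I$. By Lemma~\ref{lem:pairs}, in both cases failure means that $E(y)<E(x)-r|s|$ for some pair.

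(b) As $\cC$ is free, $Z^{-1}\cC+W^{-1}\cC$ is quasi-isomorphic to the cone of $\cC\to Z^{-1}\cC\oplus W^{-1}\cC$. In this cone we may replace $\cC$ by $\cM$. In Alexander grading $d-n$ we get the sum over $k$ of the complexes
\[
\Sigma_k=\operatorname{Cone}\bigl(C_*(X_k)\to C_*(X'_k)\oplus C_*(X''_k)\bigr),
\]
which lie in degrees $0,1,2$. For large $k$ they all equal one complex $\Sigma_\infty\simeq C_*(I)$, whose homology is $\F$ in degree $1$. By (F3), the mirror is an L-space knot exactly when $H_*(\Sigma_k)\to H_*(\Sigma_\infty)$ is injective for all $n$ and $k$.

We have $H_0(\Sigma_k)=0$ by~\eqref{eq:H0}, and $H_2(\Sigma_k)\subset H_2(\Sigma_\infty)=0$. The kernel in degree $1$ is
\[
H_2(\Sigma_\infty/\Sigma_k)=\ker\bigl(H_1(I,X_k)\to H_1(I,X'_k)\oplus H_1(I,X''_k)\bigr).
\]
The components of $I\setminus X_k$ form a basis of $H_1(I,X_k)$, and the maps are restrictions. So the kernel vanishes exactly when each component of $I\setminus X_k$ contains a vertex with $\max(w',w''_n)>k$.

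Call a set of consecutive integers a \emph{peak} if $w_n$ is constant on it and smaller at both neighbors. All peaks lie in $I$. Each component of $I\setminus X_k$ contains a peak, and a peak of weight $k+1$ is the vertex set of such a component. So the kernels vanish for all $k$ exactly when each peak contains a vertex $b$ with $w_n(b)=\max(w'(b),w''_n(b))$. By~\eqref{eq:h}, this equality means $n+rb\le0$ or $n+rb\ge c$.

A peak $[b,b'-1]$ has a rise at $b$ and a fall at $b'$. Conversely, a rise at $b$ and a fall at $b'>b$ enclose a peak in $[b,b'-1]$. So the mirror fails to be an L-space knot exactly when some $w_n$ has such a rise and fall with $0<n+rb$ and $n+r(b'-1)<c$. For $x=n+rb-1$ and $y=n+rb'-1$, these inequalities read $0\le x$ and $y\le c+r-2$. By Lemma~\ref{lem:pairs}, and since $s<0$, a given pair $x,y$ arises in this way exactly when $E(y)>E(x)+r|s|$.

(c) For $s>0$ the genus is $d$. Take $n=0$ in Theorem~\ref{thm:HFK}. The set $\{0\}$ is a positive run of weight $0$, and its neighbors have weights $1$ and $h(r)\ge1$. So the top group has a generator in Maslov grading $0$. For the mirror of an L-space knot of genus $d$, the top group lies in Maslov grading $2d$~\cite{OSlens}. Hence $d=0$.
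\end{proof}

\begin{example}
For $r=2$ and $s=\pm1$ we always have $E(y)-E(x)\ge2-4=-2$. So every knot $T(p,q;2,\pm1)$ is an L-space knot.

For $T(7,6;9,s)$, the values $R(0),\dots,R(44)$, in rows of nine, are
\[
\begin{matrix}
1&1&1&1&1&1&2&3&3\\
2&2&2&3&4&5&4&3&3\\
4&5&6&6&5&4&5&6&7\\
7&7&6&6&7&8&8&8&8\\
8&8&9&9&9&9&9&9&9
\end{matrix}
\]
The only decrease down a column is from $R(14)=5$ to $R(23)=4$. So (a) holds for all $s\ge0$. For $s<0$, the pair $(5,14)$ violates (a) and the pair $(14,23)$ violates (b), in agreement with~\cite[Theorem~1.5]{AP3}.
\end{example}

\section{Questions}\label{sec:questions}

\begin{question}
Theorem~\ref{thm:genus} concerns knots only. For $g\ge2$, does the polytope of Theorem~\ref{thm:links} determine the Thurston norm, and which classes are fibered? The fiberedness part of Bryant's question on links is not settled here.
\end{question}

\begin{question}
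Theorems~\ref{thm:genus} and~\ref{thm:lspace} decide fiberedness and the L-space property by a finite computation in $\Gamma$. Can the solutions be listed in terms of $r$, $s$ and the continued fraction of $p/q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Dean} J. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. \textbf{3} (2003), 435--472.

\bibitem{Morton} H. R. Morton, \emph{The Alexander polynomial of a torus knot with twists}, J. Knot Theory Ramifications \textbf{15} (2006), 1037--1047.

\bibitem{AP1} Adnan and K. Park, \emph{The Alexander polynomial of twisted torus knots}, J. Knot Theory Ramifications \textbf{34} (2025), 2550038.

\bibitem{AP3} Adnan and K. Park, \emph{The Alexander polynomial of twisted torus knots in the complementary range}, arXiv:2610.34813.

\bibitem{Bryant} B. Bryant, \emph{Multivariable Alexander polynomials of twisted torus links via Dehn surgery}, arXiv:2611.03265.

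\bibitem{AP2} Adnan and K. Park, \emph{Infinite families of non-fibered twisted torus knots}, Korean J. Math. \textbf{34} (2026), 233--242; arXiv:2603.06316.

\bibitem{Doleshal} B. G. Doleshal, \emph{Fibered and primitive/Seifert twisted torus knots}, J. Knot Theory Ramifications \textbf{22} (2013).

\bibitem{Vafaee} F. Vafaee, \emph{On the knot Floer homology of twisted torus knots}, Int. Math. Res. Not. (2015), 6516--6537.

\bibitem{Motegi} K. Motegi, \emph{L-space surgery and twisting operation}, Algebr. Geom. Topol. \textbf{16} (2016), 1727--1772.

\bibitem{CZZ1} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem{CZZ2} D. Chen, I. Zemke and H. Zhou, \emph{Applications of the L-space satellite formula}, arXiv:2509.20288.

\bibitem{Torres} G. Torres, \emph{On the Alexander polynomial}, Ann. of Math. (2) \textbf{57} (1953), 57--89.

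\bibitem{Hartley} R. Hartley, \emph{The Conway potential function for links}, Comment. Math. Helv. \textbf{58} (1983), 365--378.

\bibitem{Turaev86} V. Turaev, \emph{Reidemeister torsion in knot theory}, Russian Math. Surveys \textbf{41} (1986), 119--182.

\bibitem{McMullen} C. T. McMullen, \emph{The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{35} (2002), 153--171.

\bibitem{SW} D. S. Silver and S. G. Williams, \emph{Mahler measure of Alexander polynomials}, J. London Math. Soc. (2) \textbf{69} (2004), 767--782.

\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011), 1--68.

\bibitem{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017), 738--805.

\bibitem{Turaev02} V. Turaev, \emph{Torsions of 3-dimensional Manifolds}, Progr. Math. \textbf{208}, Birkh\"auser, 2002.

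\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{Liu} Y. Liu, \emph{L-space surgeries on links}, Quantum Topol. \textbf{8} (2017), 505--570.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{Ghiggini} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008), 1151--1169.

\bibitem{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. \textbf{170} (2007), 577--608.

\bibitem{Juhasz} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{GN} E. Gorsky and A. N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015), 12737--12780.

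\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{Zemke} I. Zemke, \emph{Bordered manifolds with torus boundary and the link surgery formula}, arXiv:2109.11520.

\bibitem{Moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. \textbf{38} (1971), 737--745.

\bibitem{Hedden} M. Hedden, \emph{On Floer homology and the Berge conjecture on knots admitting lens space surgeries}, Trans. Amer. Math. Soc. \textbf{363} (2011), 949--968.

\bibitem{Rasmussen} J. Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{Nemethi} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{OSseifert} P. Ozsv\'ath and Z. Szab\'o, \emph{On Heegaard Floer homology and Seifert fibered surgeries}, Geom. Topol. Monogr. \textbf{7} (2004), 181--203.

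\end{thebibliography}
\end{document}
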